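\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathsf{W}}
\newcommand{\un}{\mathsf{I}}
\newcommand{\n}{\mathsf{N}}
\newcommand{\deter}{\mathsf{D}}
\newcommand{\degengeq}{\unrhd}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}

\title{A short proof of the next gap in the subrank of 3-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

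\begin{document}
\maketitle

\begin{abstract}
\noindent
Gesmundo and Zuiddam showed that, below $2.68$, the asymptotic subrank and asymptotic slice rank of nonzero 3-tensors take only the values $1$, $1.88\ldots$ and $2$. They deduced this from a structure theorem for tensors, which rests on the classification of matrix spaces of rank two. We give a short proof of the full structure theorem, in every characteristic, that needs no such classification. The main step is to factor a matrix of $2\times 2$ minors and polarize one identity. The earlier trichotomy of Christandl--Gesmundo--Zuiddam is reproved along the way.

\medskip\noindent
2020 Math.~Subj.~Class.: (primary) 15A69, (secondary) 15A75, 14N07
\end{abstract}

\section{Introduction}

The asymptotic subrank of a tensor measures the rate at which diagonal tensors can be extracted from its powers. It need not be an integer, yet its small values are very constrained. The reason is that every tensor which is not too small degenerates to a member of a short, explicit list. How much structure theory does it take to find that list? We show that for the gaps up to $2.68$, linear algebra and unique factorization of polynomials are enough.

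\paragraph{Concrete gaps.}
Strassen \cite{Str88} found that the asymptotic subrank has a gap above~$1$. For 3-tensors the next value is $1.88\ldots$, as shown by Costa and Dalai \cite{CD} for asymptotic slice rank and by Christandl, Gesmundo and Zuiddam \cite{CGZ} for asymptotic subrank. The latter paper also identifies $2$ as the third value. Gesmundo and Zuiddam \cite{GZ} found the fourth, $2.68\ldots$. They proved that a tensor whose flattening ranks are all at least three either degenerates to the three-dimensional trivial unital algebra, up to the order of the factors, or is equivalent to $e_1\wedge e_2\wedge e_3$.

\paragraph{General structure.}
Blatter, Draisma and Rupniewski \cite{BDR} proved that a class of asymptotic tensor parameters take countably many values, and Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ} proved discreteness in several regimes. These results do not locate the gaps. The structural input in \cite{GZ} is instead the classification of matrix spaces of rank at most two, due to Atkinson and Lloyd \cite{AL,Atk} and to Eisenbud and Harris \cite{EH}. Holtrup and Zuiddam \cite[Section~2]{HZ} recently proved a close variant of the key lemma of \cite{GZ}, again from this classification. Related is the description of tensors of geometric rank two by Geng and Landsberg \cite{GL}.

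\paragraph{New proof and methods.}
We view a tensor as a product $A\times B\to C$. The difficult case is the one in which all the spaces $aB$ and $Ab$ have dimension at most two. We observe that the plane $aB$ then has a Pl\"ucker vector $\pi(a)$ that is \emph{linear} in $a$. Polarizing $\pi(a)\wedge ab=0$ gives
\[
\pi(a)\wedge xb=-\pi(x)\wedge ab .
\]
This identity shows that $\pi$ is injective and that $\dim C=3$. The map $\pi$ is then itself the change of basis that makes the slices skew-symmetric (Lemma~\ref{lem:D}).

This argument has no cases and uses no normal forms. It replaces both the classification and the subsequent analysis of its outcomes in \cite{GZ}. We also need neither the generic restriction lemma of \cite{GZ} nor the trichotomy of \cite{CGZ} as an input. Sections~\ref{sec:prelim} and~\ref{sec:proof} contain the whole proof of the structure theorem and rely on no cited result. To convert that theorem into numerical gaps we use Strassen's theory, as \cite{GZ} does.

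Some ingredients have earlier sources. The degree count in Lemma~\ref{lem:minors} is an elementary counterpart of the bound on first Chern classes in \cite{EH}; see also \cite{HL}. Linearizing a rank condition goes back at least to Flanders \cite{Fla}. Lemma~\ref{lem:algebra} is the argument of Bl\"aser and Lysikov \cite{BL} and of \cite{GZ}, carried out directly in arbitrary format.

\section{Gaps in the asymptotic subrank}

This section fixes notation, states the structure theorem, and derives the gaps from it.

\subsection{Basic definitions}

A tensor is an element $T\in\bbF^{n_1}\otimes\bbF^{n_2}\otimes\bbF^{n_3}$, where $\bbF$ is a field. Grouping two of the three factors gives a matrix, called a \emph{flattening}. We write $T\geq S$ (\emph{restriction}) if $S=(f_1\otimes f_2\otimes f_3)T$ for some linear maps $f_i$, and call $T$ and $S$ \emph{equivalent} if $T\geq S$ and $S\geq T$. We write $T\degengeq S$ (\emph{degeneration}) if there are matrices $f_i$ over $\bbF[\eps,\eps^{-1}]$ for which $(f_1\otimes f_2\otimes f_3)T$ is a polynomial in $\eps$ with constant term $S$.

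The \emph{subrank} and \emph{asymptotic subrank} are
\[
\Q(T)=\max\Bigl\{r : T\geq \sum_{i=1}^r e_i\otimes e_i\otimes e_i\Bigr\},
\qquad
\aQ(T)=\lim_{n\to\infty}\Q(T^{\boxtimes n})^{1/n},
\]
with $\boxtimes$ the Kronecker product. The \emph{slice rank} $\SR(T)$ is the least number of tensors, each with a flattening of rank one, that sum to $T$. It is at least $\Q(T)$ by \cite{Tao}, and at most every flattening rank. The \emph{asymptotic slice rank} is $\limsup_n\SR(T^{\boxtimes n})^{1/n}$; everything below holds equally for the lower limit.

Writing $e_{ijk}=e_i\otimes e_j\otimes e_k$, we put
\begin{align*}
\un&=e_{111}+e_{222}, &
\n^{(3)}&=e_{111}+e_{122}+e_{212}+e_{133}+e_{313},\\
\w&=e_{112}+e_{121}+e_{211}, &
\deter&=\textstyle\sum_{\sigma\in S_3}\sgn(\sigma)\,e_{\sigma(1)\sigma(2)\sigma(3)}.
\end{align*}
The tensor $\n^{(3)}$ is the multiplication table of the trivial unital algebra $\bbF[x,y]/(x,y)^2$. Moving its third factor to position $i$ gives $\n^{(i)}$.

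\subsection{Previously known values}

We use two results of Strassen, valid over every field. First, $\aQ$ is monotone under degeneration and invariant under field extension (\cite{Str88}; for the latter see Theorem~3.10 there). Second, call the support of $T$ \emph{tight} if there are injective integer-valued functions $u,v,w$ with $u(i)+v(j)+w(k)=0$ whenever $T_{ijk}\neq0$. In that case
\[
\log_2\aQ(T)=\max_P\min\{H(P_1),H(P_2),H(P_3)\},
\]
where $P$ runs over the probability distributions on the support, the $P_i$ are its marginals, and $H$ is the entropy in bits (\cite[Section~5]{Str91}; see also \cite[Section~4.1]{CVZ}).

Let $h$ be the binary entropy function, and let $\tau$ be the root of $h(2\tau)-h(\tau)+\tau=0$ in $(0,1/2)$. The tensors above have tight support, and the formula gives the known values\footnote{The definition of $c_2$ is that of \cite{GZ}. Evaluating it gives $\tau\approx0.436$ and $c_2\approx2.683$, whereas the arXiv version of \cite{GZ} prints $2.68664$. No argument depends on these digits.}
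\begin{equation}\label{eq:values}
\begin{aligned}
\aQ(\un)&=2, &\qquad \aQ(\w)&=c_1\coloneqq2^{h(1/3)}=1.88\ldots,\\
\aQ(\deter)&=3, &\qquad \aQ(\n^{(i)})&=c_2\coloneqq2^{\tau+h(\tau)}=2.68\ldots.
\end{aligned}
\end{equation}
Indeed, by concavity $P$ may be taken invariant under the symmetries of the support. For $\un$, $\w$ and $\deter$ it is then uniform. For $\n^{(i)}$ it puts weight $1-2t$ on $(1,1,1)$ and $t/2$ on each other point. The marginal entropies are $t+h(t)$, which increases on $[0,1/2]$, and $2t+h(2t)$, which decreases on $[1/3,1/2]$. They agree at $t=\tau>1/3$.

\subsection{The theorems of Gesmundo and Zuiddam}

Let $\bbK$ be an algebraically closed field of any characteristic. We will prove the following structure theorem in Section~\ref{sec:proof}.

\begin{theorem}[\cite{GZ}]\label{thm:main}
A nonzero tensor $T\in\bbK^{n_1}\otimes\bbK^{n_2}\otimes\bbK^{n_3}$ falls under exactly one of the following cases:
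\begin{enumerate}[\upshape(a)]
\item some flattening of $T$ has rank one;
\item $T$ is equivalent to $\w$;
\item some flattening of $T$ has rank two, and $T\geq\un$;
\item every flattening of $T$ has rank at least three, and either $T\degengeq\n^{(i)}$ for some $i$ or $T$ is equivalent to $\deter$.
\end{enumerate}
\end{theorem}

The gaps follow from it as in \cite{GZ}.

\begin{theorem}[\cite{GZ}]\label{thm:gaps}
Over any field $\bbF$, the asymptotic subrank and the asymptotic slice rank of a nonzero 3-tensor lie in $\{1,c_1,2\}\cup[c_2,\infty)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} over the algebraic closure of $\bbF$, which changes neither $\aQ(T)$ nor the flattening ranks. By \eqref{eq:values}, monotonicity and the flattening bound, $\aQ(T)$ equals $1$, $c_1$, $2$ in cases (a), (b), (c), and is at least $c_2$ in case (d).

The asymptotic slice rank lies between $\aQ(T)$ and the smallest flattening rank, so it only remains to bound it by $c_1$ in case (b). Each term of $\w^{\boxtimes n}$ has at most $n/3$ copies of $e_2$ in one of its three factors. Hence $\SR(\w^{\boxtimes n})\leq3\sum_{k\leq n/3}\binom nk\leq3c_1^n$. The restriction $\w\geq T$ is defined over a finite extension $\bbL$ of $\bbF$. In a slice decomposition of $T^{\boxtimes n}$ over $\bbL$, expand the vector factor of each summand in an $\bbF$-basis of $\bbL$, and apply an $\bbF$-linear projection $\bbL\to\bbF$ entrywise. This gives $\SR(T^{\boxtimes n})\leq3[\bbL:\bbF]\,c_1^n$ over $\bbF$.
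\end{proof}

\section{Preliminary results}\label{sec:prelim}

From now on we regard the nonzero tensor $T$ as a bilinear map
\[
A\times B\to C,\qquad(a,b)\mapsto ab,
\]
of vector spaces over $\bbK$. Its restrictions are the multiplication tables $(p(a_ib_j))_{i,j}$, where $a_i\in A$, $b_j\in B$ and $p$ is a linear map on $C$. Passing to an equivalent tensor, we assume that $T$ is \emph{concise}: $aB\neq0$ for $a\neq0$, $Ab\neq0$ for $b\neq0$, and the products span $C$. The flattening ranks are then $\dim A$, $\dim B$ and $\dim C$.

As in \cite{BCLSZ,GZ}, we consider the largest rank $q_i$ of a linear combination of the slices of $T$ in direction $i$. Thus $q_1=\max_a\dim aB$ and $q_2=\max_b\dim Ab$.

A property of vectors is \emph{generic} if it holds outside the zero set of some nonzero polynomial. Finitely many generic properties can be met at once, and the vectors that meet them span the space. A lower bound on the rank of a matrix of polynomials is generic as soon as it holds at one point.

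\subsection{Factoring the minors of a slice}

\begin{lemma}\label{lem:minors}
Suppose that $r=q_1$ is smaller than both $\dim B$ and $\dim C$. Then there is a homogeneous polynomial map $\pi:A\to\Lambda^rC$, of degree $d$ with $0<d<r$, such that $\pi(a)$ spans $\Lambda^r(aB)$ whenever $\dim aB=r$.
\end{lemma}

\begin{proof}
Let $L_a$ be the matrix of $b\mapsto ab$, and let $\Lambda^rL_a$ be its matrix of $r\times r$ minors. The latter consists of forms of degree $r$ in $a$, and has rank one over the field of rational functions. Divide one of its nonzero columns by the greatest common divisor of its entries, and call the result $\pi$. Every column is a multiple of $\pi$, and the multiplier is a polynomial because the entries of $\pi$ are coprime. So
\[
\Lambda^rL_a=\pi(a)\,\kappa(a),
\]
where $\pi$ is a column of forms of some degree $d$, and $\kappa$ is a row of forms of degree $r-d$.

When $L_a$ has rank $r$, the vectors $\pi(a)$ and $\kappa(a)$ are Pl\"ucker vectors of its column space and its row space. If $d=0$, then all generic $L_a$ have the same column space, so $\dim C=r$ by conciseness. If $d=r$, then they have the same row space, so $\dim B=r$. Both are excluded.
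\end{proof}

No integer lies strictly between $0$ and $1$. Applying the lemma in each direction, we get:
\begin{equation}\label{eq:two}
\text{if all flattening ranks are at least two, then } q_1,q_2,q_3\geq2.
\end{equation}

\subsection{Restricting to a unital algebra}

\begin{lemma}[cf.\ \cite{BL,GZ}]\label{lem:algebra}
If $q_1,q_2\geq n\geq1$, then $T$ restricts to a bilinear product on $\bbK^n$ with two-sided unit $e_1$. If $q_1,q_2\geq3$, then $T\degengeq\n^{(3)}$.
\end{lemma}

\begin{proof}
For a generic pair $(a_1,b_1)$, the product $a_1b_1$ is nonzero and the spaces $a_1B$ and $Ab_1$ have dimension at least $n$. A generic linear map $p:C\to\bbK^n$ maps both spaces onto $\bbK^n$ and does not kill $a_1b_1$. Change basis in $\bbK^n$ so that $p(a_1b_1)=e_1$. For $2\leq i\leq n$, pick $a_i$ and $b_i$ with $p(a_ib_1)=p(a_1b_i)=e_i$. The product $e_i*e_j=p(a_ib_j)$ has unit $e_1$.

For $n=3$, let $g=\diag(1,\eps,\eps)$. Then $g^{-1}(ge_i*ge_j)$ equals $e_i*e_j$ if $i=1$ or $j=1$, and is divisible by $\eps$ otherwise. The constant term of this table is $\n^{(3)}$.
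\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If all flattening ranks are at least two and $\dim C\geq3$, then a generic pair $(a,b)$ satisfies
\begin{equation}\label{eq:generic}
ab\neq0,\qquad\dim aB\geq2,\qquad\dim Ab\geq2,\qquad\dim(aB+Ab)\geq3.
\end{equation}
Indeed, these are lower bounds on ranks, so it suffices to meet them separately. The first three can be met by \eqref{eq:two}. For the last, take $a$ with $\dim aB\geq2$ and, if $aB\neq C$, take $b$ with $Ab\not\subseteq aB$.

We begin with the trichotomy of Christandl, Gesmundo and Zuiddam.

\begin{lemma}[\cite{CGZ}]\label{lem:W}
If all flattening ranks are at least two, then $T\geq\un$ or $T$ is isomorphic to $\w$.
\end{lemma}

\begin{proof}
Suppose that all flattening ranks equal two. By \eqref{eq:two} and Lemma~\ref{lem:algebra}, $T$ restricts to a two-dimensional unital algebra. The restriction is an isomorphism, since a unital algebra is concise. The algebra is $\bbK[t]/(f)$ for a quadratic $f$. So it is $\bbK\times\bbK$ or $\bbK[t]/(t^2)$, and $T$ is isomorphic to $\un$ or $\w$.

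Otherwise, permute the factors so that $\dim C\geq3$, and take $(a,b)$ as in \eqref{eq:generic}. Modulo $ab$, the spaces $aB$ and $Ab$ are nonzero and their sum has dimension at least two. Hence $ab,ay,xb$ are independent for some $x\in A$ and $y\in B$. Let $p:C\to\bbK^2$ send them to $0,e_1,e_2$, and write $p(xy)=\alpha e_1+\beta e_2$. Under $p$, the multiplication table of $(a,\,x-\alpha a)$ against $(y-\beta b,\,b)$ is $\un$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:D}
If all flattening ranks are at least three and $q_1,q_2\leq2$, then $T$ is isomorphic to $\deter$.
\end{lemma}

\begin{proof}
By \eqref{eq:two} we have $q_1=q_2=2$, so the map $\pi:A\to\Lambda^2C$ of Lemma~\ref{lem:minors} is linear. The identity $\pi(a)\wedge ab=0$ holds for generic $a$, and hence for all $a$. Polarizing it gives
\begin{equation}\label{eq:polar}
\pi(a)\wedge xb=-\pi(x)\wedge ab\qquad\text{for all } a,x\in A,\ b\in B.
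\end{equation}

\emph{The map $\pi$ is injective.} Let $x\neq0$. There is a $b$ with $xb\neq0$ and $\dim Ab=2$, so $ab$ and $xb$ are independent for some pair $(a,b)$. A generic pair therefore satisfies $Ab=\langle ab,xb\rangle$ as well as \eqref{eq:generic}. The plane $aB$ contains $ab$ but not $Ab$, so it does not contain $xb$. Thus the left side of \eqref{eq:polar} is nonzero, and $\pi(x)\neq0$.

\emph{The space $C$ has dimension three.} Fix $x$ with $\dim xB=2$. By the previous paragraph, we can fix $b$ such that both sides of \eqref{eq:polar} are nonzero for generic $a$. They are then Pl\"ucker vectors of the same three-dimensional space, so
\[
aB+\langle xb\rangle=xB+\langle ab\rangle\subseteq xB+Ab.
\]
The spaces $aB$ with $a$ generic span $C$. Hence $C$ is the sum of the planes $xB$ and $Ab$, which share the nonzero vector $xb$. It follows that $\dim C=3$.

Since $\dim A\geq3$, the map $\pi$ is now an isomorphism from $A$ to $\Lambda^2C\cong C^*$. It identifies $T$ with the trilinear form $(a,b,x)\mapsto\pi(x)\wedge ab\in\Lambda^3C\cong\bbK$, which vanishes for $x=a$. So the slices in the second direction are alternating $3\times3$ matrices. They span a space of dimension $\dim B\geq3$, which must be the space of all such matrices. In a suitable basis of $B$ they are the slices of $\deter$.
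\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the smallest flattening rank is one, then (a) holds. If it is two, then Lemma~\ref{lem:W} gives (b) or (c). Suppose it is at least three. Among $q_1,q_2,q_3$, either two are at least three or two are at most two. Statement (d) is invariant under permuting the factors, so we may assume that these two are $q_1$ and $q_2$. Then Lemma~\ref{lem:algebra} or Lemma~\ref{lem:D} gives (d).

The smallest flattening rank separates all the cases except (b) from (c). A restriction $\w\geq\un$ would be an isomorphism. This is impossible, because up to scaling a slice span of $\un$ contains two matrices of rank one, while that of $\w$ contains only one.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Gesmundo and Zuiddam \cite{GZ} ask which value of the asymptotic subrank comes after $c_2$. Our proof does not answer this. Lemma~\ref{lem:algebra} suggests starting with the three-dimensional unital algebras, associative or not.
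\item For $r=3$, one of the two factors $\pi$ and $\kappa$ in the proof of Lemma~\ref{lem:minors} is still linear. Does polarization give a comparably short description of the tensors with $q_1,q_2\leq3$ and all flattening ranks at least four?
\end{enumerate}

\end{document}
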